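\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\dV}{\,\mathrm dV_h}
\title[Constant real bisectional curvature]{Hermitian manifolds with constant real bisectional curvature: an elementary proof of Chern flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A conjecture of Yang--Zheng, recently proved by Tang, asserts that a compact Hermitian manifold of dimension at least two with constant real bisectional curvature is Chern flat. We give a short proof based on a single Bochner formula for the Chern torsion, valid for every value of the constant. A nonzero constant contradicts this formula at each point, so it is excluded even without compactness. For the zero constant, integrating the formula shows that the torsion is parallel and the curvature vanishes. The only tools are the Bianchi and Ricci identities and the divergence theorem.
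\end{abstract}
\maketitle

\section{Introduction}

The curvature of a K\"ahler metric can be recovered from its holomorphic sectional curvature $H$. This fails for the Chern connection $\nabla$ of a general Hermitian manifold $(M^n,h)$, because the torsion $T$ breaks the symmetries of the curvature $R$. Yang--Zheng \cite{YZ} therefore considered a finer invariant, the real bisectional curvature
\begin{equation}\label{eq:B}
 B_h(e,a)=\frac{1}{|a|^2}\sum_{i,j}R_{i\bar ij\bar j}\,a_ia_j,
\end{equation}
where $e$ is a unitary frame and $0\ne a\in\mathbb R^n_{\ge0}$. We write $B_h\equiv c$ if this expression equals the number $c$ for all points, all $e$ and all $a$. For compact $M$ with $n\ge2$ and $B_h\equiv c$, they showed that $c\le0$, and that $h$ is balanced with vanishing Chern--Ricci tensors if $c=0$. They also made the following conjecture.

\begin{conjecture}[Yang--Zheng]\label{conj}
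A compact Hermitian manifold of complex dimension at least two with constant real bisectional curvature is Chern flat.
\end{conjecture}

By Boothby \cite{Boothby}, such a manifold is then covered by a complex Lie group with a left-invariant metric. The case $n=3$, $c=0$ was settled by Zhou--Zheng \cite{ZZ}, and the whole conjecture by Tang \cite[Theorem 1.4]{Tang}, in the following form.

\begin{theorem}[Tang]\label{thm:main}
If $(M^n,h)$ is a compact Hermitian manifold with $n\ge2$ and $B_h\equiv c$, then
\[
 c=0,\qquad R\equiv0,\qquad \nabla T\equiv0.
\]
\end{theorem}

Tang treats $c<0$ and $c=0$ by different methods. For $c<0$, he observes that $h$ is pluriclosed and deduces that $K_M$ is ample from the work of Lee--Streets \cite{LS} on the pluriclosed flow. He then compares $h$ with the Aubin--Yau K\"ahler--Einstein metric through the Chern--Lu formula. For $c=0$, he integrates an exterior-algebra identity of Lin--Ren \cite{LR} to obtain the Jacobi identity for $T$, and uses it to remove the remainder term in the Bochner formula of \cite{ZZ}.

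Since $B_h\equiv c$ implies $H\equiv c$, the case $c\ne0$ can also be reduced to recent results on holomorphic sectional curvature. Wang--Zheng \cite{WZ} proved, by a long argument, that a compact Hermitian manifold with $H\equiv c\ne0$ is K\"ahler. For threefolds, Qin--Tian \cite[Theorem C]{QT} had proved this without compactness. No such reduction exists for $c=0$: in each dimension $n\ge7$ there are compact examples with $H\equiv0$ and $R\not\equiv0$ \cite[Theorem E]{QT}.

In this paper we prove Theorem~\ref{thm:main} without using any of the results above. The proof also shows that the first conclusion is local in every dimension.

\begin{theorem}\label{thm:local}
If $(M^n,h)$ is any Hermitian manifold with $n\ge2$ and $B_h\equiv c$, then $c=0$.
\end{theorem}

As in \cite{Boothby,ZZ,Tang}, we compute $\Delta_h|T|^2$. Our main observation is that, if the Bianchi identities are contracted directly, the full curvature tensor enters only through the real part of
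\[
 X=\sum R_{r\bar sk\bar\ell}\,T^r_{is}\overline{T^\ell_{ik}}.
\]
Complex conjugation of $X$ exchanges the two pairs of indices of $R$. Thus $\Rea X$ depends only on $R_{r\bar sk\bar\ell}+R_{k\bar\ell r\bar s}$, which is exactly what the hypothesis prescribes, and we get $\Rea X=c|T|^2$. When $c\ne0$, Tang's observation that $h$ is pluriclosed forces $|T|^2$ to be constant, whereas the Bochner formula gives $\Delta_h|T|^2\ge8n(n-1)c^2$. When $c=0$ and $M$ is compact, the formula becomes $\Delta_h|T|^2=|\nabla T|^2$.

Section~\ref{sec:prelim} contains the notation and the Bochner formula, and Section~\ref{sec:proof} proves the two theorems. The elementary steps taken from \cite{YZ,Tang} are credited and proved where they occur.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Chern connection}
Our conventions are those of \cite{Tang}. In holomorphic coordinates,
\begin{equation}\label{eq:def}
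 \Gamma^\ell_{ik}=h^{\ell\bar p}\partial_ih_{k\bar p},\qquad
 T^\ell_{ik}=\Gamma^\ell_{ik}-\Gamma^\ell_{ki},\qquad
 R_{i\bar jk\bar\ell}=-h_{p\bar\ell}\,\partial_{\bar j}\Gamma^p_{ik},
\end{equation}
and $\Delta_h=h^{i\bar j}\partial_i\partial_{\bar j}$. We have $\overline{R_{i\bar jk\bar\ell}}=R_{j\bar i\ell\bar k}$. Unless coordinates are specified, components refer to a unitary frame. Repeated indices are summed. Indices after a comma are covariant derivatives, taken from left to right. The squared norm of a tensor is the sum of the squared moduli of all its components, and $|\nabla T|^2$ includes both $T^\ell_{ik,s}$ and $T^\ell_{ik,\bar s}$.

The first and second Chern--Ricci tensors and the torsion one-form are
\[
 \rho_{i\bar j}=R_{i\bar jr\bar r},\qquad
 S_{i\bar j}=R_{r\bar ri\bar j},\qquad
 \eta_i=T^r_{ri}.
\]
In coordinates, $\rho_{i\bar j}=-\partial_i\partial_{\bar j}\log\det h$. We also use the Hermitian matrices
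\[
 E_{ij}=T^i_{pq}\overline{T^j_{pq}},\qquad
 F_{ij}=T^q_{jp}\overline{T^q_{ip}},
\]
each of which has trace $|T|^2$.

The curvature is of type $(1,1)$ and the torsion has no $(1,1)$-part. Hence the Bianchi identities \cite[Chapter III, Theorem 5.3]{KN} and the Ricci commutation identity give
\begin{align}
 T^\ell_{ik,\bar j}&=R_{k\bar ji\bar\ell}-R_{i\bar jk\bar\ell},\label{eq:B1}\\
 R_{i\bar jk\bar\ell,m}-R_{m\bar jk\bar\ell,i}&=T^r_{im}R_{r\bar jk\bar\ell},\label{eq:B2}\\
 T^\ell_{ik,\bar ss}-T^\ell_{ik,s\bar s}
 &=S_{r\bar\ell}T^r_{ik}-S_{i\bar r}T^\ell_{rk}-S_{k\bar r}T^\ell_{ir}.\label{eq:comm}
\end{align}
For a $(1,0)$-vector field $V$, the coordinate identity $\partial_i\log\det h=\Gamma^r_{ir}$ shows that $V^i_{\ ,i}-\eta_iV^i=(\det h)^{-1}\partial_i(V^i\det h)$. So for compact $M$ the divergence theorem reads
\begin{equation}\label{eq:div}
 \int_MV^i_{\ ,i}\dV=\int_M\eta_iV^i\dV.
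\end{equation}

\subsection{The polarized curvature identity}
Identity \eqref{eq:polar} below is due to Yang--Zheng \cite[\S3]{YZ}. Its contraction \eqref{eq:rho} appears in the proof of \cite[Lemma 3.1]{Tang}.

\begin{lemma}\label{lem:polar}
If $B_h\equiv c$, then
\begin{gather}
 R_{i\bar jk\bar\ell}+R_{k\bar\ell i\bar j}=2c\,\delta_{i\ell}\delta_{kj},\label{eq:polar}\\
 S_{i\bar j}=2c\,\delta_{ij}-\rho_{i\bar j},\qquad \tr\rho=nc,\label{eq:S}\\
 \rho_{i\bar j}=nc\,\delta_{ij}
 +\tfrac12\bigl(\eta_{i,\bar j}+\overline{\eta_{j,\bar i}}\bigr).\label{eq:rho}
\end{gather}
\end{lemma}
\begin{proof}
A positive definite Hermitian matrix $\xi$ becomes diagonal after a unitary change of frame, so \eqref{eq:B} gives
\[
 R_{i\bar jk\bar\ell}\,\xi_{ij}\xi_{k\ell}=c\,\xi_{ij}\xi_{ji}.
\]
These matrices form an open subset of a real form of $\mathbb C^{n\times n}$, so the two sides agree as polynomials in the entries of $\xi$. Comparing coefficients gives \eqref{eq:polar}. Contracting $k$ with $\ell$ and using $\tr S=\tr\rho$ gives \eqref{eq:S}. Finally, by \eqref{eq:B1},
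\[
 \eta_{i,\bar j}=\rho_{i\bar j}-R_{r\bar ji\bar r},\qquad
 \overline{\eta_{j,\bar i}}=\rho_{i\bar j}-R_{i\bar rr\bar j},
\]
while $R_{r\bar ji\bar r}+R_{i\bar rr\bar j}=2nc\,\delta_{ij}$ by \eqref{eq:polar}. Adding the two equations proves \eqref{eq:rho}.
\end{proof}

\subsection{The torsion Bochner formula}
\begin{proposition}\label{prop:Bochner}
On any Hermitian manifold with $B_h\equiv c$,
\begin{equation}\label{eq:Bochner}
 \Delta_h|T|^2=|\nabla T|^2-2c|T|^2-\rho_{i\bar j}(E_{ij}+2F_{ij}).
\end{equation}
\end{proposition}
\begin{proof}
Let $P=T^\ell_{ik,\bar ss}\overline{T^\ell_{ik}}$. The product rule, \eqref{eq:comm} and \eqref{eq:S} give in turn
\begin{align}
 \Delta_h|T|^2
 &=|\nabla T|^2+T^\ell_{ik,s\bar s}\overline{T^\ell_{ik}}+\overline P\notag\\
 &=|\nabla T|^2+2\Rea P-S_{i\bar j}(E_{ij}-2F_{ij})\notag\\
 &=|\nabla T|^2+2\Rea P+2c|T|^2+\rho_{i\bar j}(E_{ij}-2F_{ij}).\label{eq:start}
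\end{align}
To compute $P$, contract \eqref{eq:B2} once over $j,m$ and once over $k,\ell$. Since $\nabla S=-\nabla\rho$, the results are
\[
 R_{i\bar sk\bar\ell,s}=-\rho_{k\bar\ell,i}+T^r_{is}R_{r\bar sk\bar\ell},
 \qquad
 \rho_{i\bar\ell,k}-\rho_{k\bar\ell,i}=T^r_{ik}\rho_{r\bar\ell}.
\]
Inserting them into the derivative of \eqref{eq:B1}, we find
\[
 T^\ell_{ik,\bar ss}=R_{k\bar si\bar\ell,s}-R_{i\bar sk\bar\ell,s}
 =-T^r_{ik}\rho_{r\bar\ell}+T^r_{ks}R_{r\bar si\bar\ell}-T^r_{is}R_{r\bar sk\bar\ell}.
\]
As $T^\ell_{ik}$ is skew-symmetric in $i,k$, this yields
\[
 P=-\rho_{i\bar j}E_{ij}-2X,\qquad
 X=R_{r\bar sk\bar\ell}\,T^r_{is}\overline{T^\ell_{ik}}.
\]
Now conjugate $X$ and rename the indices by $r\leftrightarrow\ell$, $s\leftrightarrow k$:
\[
 \overline X=R_{s\bar r\ell\bar k}\,\overline{T^r_{is}}T^\ell_{ik}
 =R_{k\bar\ell r\bar s}\,T^r_{is}\overline{T^\ell_{ik}}.
\]
By \eqref{eq:polar},
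\begin{equation}\label{eq:key}
 X+\overline X=2c\,\delta_{r\ell}\delta_{ks}\,T^r_{is}\overline{T^\ell_{ik}}=2c|T|^2.
\end{equation}
The number $\rho_{i\bar j}E_{ij}$ is real because both matrices are Hermitian. Hence $\Rea P=-\rho_{i\bar j}E_{ij}-2c|T|^2$, and \eqref{eq:start} becomes \eqref{eq:Bochner}.
\end{proof}

\section{Constant real bisectional curvature}\label{sec:proof}

\subsection{Excluding a nonzero constant}
The next identity amounts to Lemmas 2.2 and 3.1 of \cite{Tang} taken together. We derive it directly.

\begin{lemma}\label{lem:TT}
If $B_h\equiv c\ne0$, then
\begin{equation}\label{eq:TT}
 T^r_{ik}\overline{T^r_{j\ell}}
 =2c\,(\delta_{i\ell}\delta_{kj}-\delta_{ij}\delta_{k\ell}).
\end{equation}
\end{lemma}
\begin{proof}
In holomorphic coordinates, \eqref{eq:rho} says that
\[
 nc\,h_{k\bar\ell}=-\tfrac12\partial_{\bar\ell}\eta_k
 -\partial_k\bigl(\partial_{\bar\ell}\log\det h+\tfrac12\overline{\eta_\ell}\bigr).
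\]
Therefore the tensor $T_{ik\bar\ell}=h_{r\bar\ell}T^r_{ik}=\partial_ih_{k\bar\ell}-\partial_kh_{i\bar\ell}$ satisfies
\[
 2nc\,T_{ik\bar\ell}=\partial_{\bar\ell}(\partial_k\eta_i-\partial_i\eta_k).
\]
Since $c\ne0$, it follows that $\partial_{\bar j}T_{ik\bar\ell}$ is symmetric in $j,\ell$; in other words, $h$ is pluriclosed. From $T_{ik\bar\ell,\bar j}=\partial_{\bar j}T_{ik\bar\ell}-\overline{\Gamma^r_{j\ell}}\,T_{ik\bar r}$ we then get
\[
 T_{ik\bar r}\overline{T^r_{j\ell}}=T_{ik\bar j,\bar\ell}-T_{ik\bar\ell,\bar j}.
\]
This is an identity of tensors. In a unitary frame, \eqref{eq:B1} turns its right-hand side into
\[
 (R_{i\bar jk\bar\ell}+R_{k\bar\ell i\bar j})-(R_{i\bar\ell k\bar j}+R_{k\bar ji\bar\ell}),
\]
and \eqref{eq:polar} gives \eqref{eq:TT}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Assume that $c\ne0$. The traces of \eqref{eq:TT} are
\[
 F_{ij}=-2c(n-1)\delta_{ij},\qquad |T|^2=-2cn(n-1).
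\]
In particular $|T|^2$ is constant, and $\rho_{i\bar j}F_{ij}=c|T|^2$ because $\tr\rho=nc$. Taking the squared norm of \eqref{eq:TT} gives
\[
 |E|^2=\sum_{i,k,j,\ell}\Bigl|\sum_rT^r_{ik}\overline{T^r_{j\ell}}\Bigr|^2
 =8c^2n(n-1)=-4c|T|^2.
\]
We use \eqref{eq:rho} and apply the inequality $\Rea(xy)\le|x|^2+\frac14|y|^2$ to each term of the resulting sum:
\[
 \rho_{i\bar j}E_{ij}
 =nc|T|^2+\Rea\sum_{r,i,j}T^r_{ri,\bar j}E_{ij}
 \le nc|T|^2+|\nabla T|^2+\frac n4|E|^2
 =|\nabla T|^2.
\]
Proposition~\ref{prop:Bochner} now gives
\[
 0=\Delta_h|T|^2=|\nabla T|^2-\rho_{i\bar j}E_{ij}-4c|T|^2
 \ge-4c|T|^2=8n(n-1)c^2.
\]
This is impossible for $n\ge2$.
\end{proof}

\subsection{The zero case}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:local} gives $c=0$. We first show, as in \cite{YZ}, that $\eta$ and $\rho$ vanish. Since $\tr\rho=0$, the trace of \eqref{eq:rho} is $\Rea\eta_{i,\bar i}=0$. The real part of \eqref{eq:div} with $V^i=\overline{\eta_i}$ is therefore
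\[
 \int_M|\eta|^2\dV=0.
\]
So $\eta=0$, and then $\rho=0$ by \eqref{eq:rho}. Proposition~\ref{prop:Bochner} reduces to
\[
 \Delta_h|T|^2=|\nabla T|^2.
\]
The left-hand side has integral zero, by \eqref{eq:div} with $V^i=(|T|^2)_{,\bar i}$. Hence $\nabla T=0$.

By \eqref{eq:B1}, $R_{i\bar jk\bar\ell}$ is now symmetric in $i,k$, and by conjugation also in $j,\ell$. Thus $R_{i\bar jk\bar\ell}=R_{k\bar\ell i\bar j}$, and \eqref{eq:polar} with $c=0$ gives $R=0$.
\end{proof}

\begin{remark}
For compact $M$ and $c=0$, the remainder in the Bochner formula of Zhou--Zheng, as recalled in \cite[Lemma 3.5]{Tang}, is $2\Rea P$. It is written there as $2\Rea\bigl(T^r_{is}T^\ell_{rk,\bar s}\overline{T^\ell_{ik}}\bigr)$ and removed by means of the Jacobi identity. In the form $-4\Rea X$ it vanishes at once by \eqref{eq:key}. The Jacobi identity for $T$ then follows from $R=0$, $\nabla T=0$ and the first Bianchi identity.
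\end{remark}

\end{document}
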